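\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slt}{\mathrm{sl}(2,\C)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gevrey normalization of nilpotent vector fields]
{A short proof of Gevrey normalization and exponentially small remainders
for nilpotent singularities of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonckaert and Verstringe proved that a Gevrey-$\alpha$ vector field with
nilpotent linear part can be normalized in the Gevrey class of order
$1+\alpha$, and that in the analytic case a suitable truncation leaves an
exponentially small remainder. We give a short, self-contained proof of both
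theorems. One sum of squares replaces the representation theory, and one
induction replaces the three normalization theorems that their proof quotes.
The argument also lowers the order $1+\alpha$ to $\max(1,\alpha)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This article concerns the size of the series that normalize a vector field on
$\C^m$ near a singular point with nilpotent linear part. The number and the
sizes of the Jordan blocks are arbitrary.

The subject starts in the plane, with the formal normal form of Takens
\cite{Ta}, which can be reached analytically by \cite{SZ}. In any dimension,
formal normal forms were described with an inner product in \cite{Be,El} and
with representations of $\slt$ in \cite{CS}. Iooss and Lombardi \cite{IL}
obtained exponentially small remainders, in particular for one nilpotent block
of size $2$ or $3$. Lombardi and Stolovitch \cite{LS} proved general theorems
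on linearization, Gevrey normalization and truncation, assuming lower bounds
for the small denominators.

Bonckaert and Verstringe \cite{BV} then settled the general nilpotent case.
They rescale the Jordan blocks so that the Lie operator and its adjoint
generate a representation of $\slt$. Complete reducibility and the
classification of the irreducible representations show that the small
denominators are at least $1$; the later paper \cite{SV} computes them in the
same way. Three separate theorems from \cite{IL,LS} supply the analysis. This
is the only earlier proof that we know. Our aim is a direct one, which needs
nothing beyond linear algebra and the Schwarz lemma.

We write $|\cdot|$ for Euclidean norms and the associated operator norms. For
$\alpha\geq0$, a formal series is \emph{Gevrey-$\alpha$} if the moduli of its
coefficients of degree $l$ add up to at most $C_1C_2^l(l!)^\alpha$, for some
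constants $C_1,C_2$. We call an operator $N$ on a finite dimensional Hilbert
space \emph{balanced} if
\begin{equation}\label{eq:bal}
[[N,N^*],N]=2N .
\end{equation}
Let $L$ be a nilpotent matrix. Fix any invertible $Q$ such that $N=QLQ^{-1}$
is balanced; the matrices $Q$ used in \cite{BV} qualify (Lemma
\ref{lem:jordan}). Put $\bar L=Q^{-1}N^*Q$. A vector field $L+G$, with $G$ of
order $\geq2$, is in \emph{normal form} if
$G(e^{t\bar L}x)=e^{t\bar L}G(x)$ for all $t$. This is the normal form of
\cite{BV}.

\begin{theorem}\label{thm:gevrey}
Let $X=L+R$ be a formal Gevrey-$\alpha$ vector field, with $L$ nilpotent and
$R$ of order $\geq2$. There are a formal transformation $\Phi$, tangent to the
identity, and a normal form $L+G$ with $X\circ\Phi=D\Phi\cdot(L+G)$, such that
$\Phi$, $\Phi^{-1}$ and $G$ are Gevrey-$\max(1,\alpha)$, and in particular
Gevrey-$(1+\alpha)$. If $X$ is formally linearizable, then $G=0$ and $\Phi$,
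$\Phi^{-1}$ are Gevrey-$\alpha$.
\end{theorem}

\begin{theorem}\label{thm:exp}
Let $X(x)=Lx+\sum_{l\geq2}f_l(x,\ldots,x)$, where $L$ is nilpotent and the
symmetric $l$-linear maps $f_l$ satisfy
$|f_l(x_1,\ldots,x_l)|\leq c\rho^{-l}|x_1|\cdots|x_l|$ with $c,\rho>0$. Put
\[
\kappa=|Q|\,|Q^{-1}|,\qquad
C=\frac{\sqrt m}{\rho^2}
\Big\{\Big(\frac52m+2\Big)c\kappa^2+3\rho\kappa\Big\},\qquad
w=\frac1{eC},
\]
and let $M_0>0$. For every sufficiently small $\varepsilon>0$ there is a
polynomial change of coordinates, tangent to the identity and of degree at
most $p=\lfloor w/\varepsilon\rfloor$, that turns $X$ into $L+P+T$. Here $L+P$
is a polynomial normal form of degree at most $p$, the remainder
$T=O(|x|^{p+1})$ is analytic for $|x|\leq\varepsilon$, and
\[
\sup_{|x|\leq\varepsilon}|T(x)|\leq M_0\,\varepsilon^2e^{-w/\varepsilon}.
\]
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{BV}, with the same constants
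$C$ and $w$. The arXiv version of \cite{BV} prints the truncation order as
$[1/(eC)]$. We have restored the factor $\varepsilon$, since a fixed nonzero
analytic remainder cannot be exponentially small. We have not seen the order
$\max(1,\alpha)$ stated for this problem.

Several ingredients are borrowed. The rescaled Jordan blocks, and the idea of
carrying \eqref{eq:bal} over to the Lie operator, are from \cite{BV}. The
normal form procedure and the adjoint formula go back to \cite{Be,El}. The
norm, its product estimates, the multilinear recursion and the truncation at an
order depending on $\varepsilon$ follow \cite{IL,LS}; see also
\cite[Section 2]{St}. The tensor description of the norm and the use of
majorants with factorial weights are classical. Deriving a spectral gap from a
sum of squares is familiar from Bochner's method and from \cite{Oz}. What
shortens the proof is the identity \eqref{eq:sos}, together with the
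observation that the single estimate \eqref{eq:main} gives all three
conclusions.

Section \ref{sec:back} sets up the norm and the formal procedure. Section
\ref{sec:gap} bounds the small denominators and Section \ref{sec:maj} bounds the
recursion. Both theorems are deduced in Section \ref{sec:proof}.

\section{Background and notation}\label{sec:back}

\subsection{Homogeneous vector fields as tensors}
Let $\V_\delta$ be the space of vector fields on $\C^m$ whose components are
homogeneous polynomials of degree $\delta+1$. A subscript $\delta$ on a formal
map denotes its part in $\V_\delta$. We identify $v\in\V_\delta$ with the
symmetric linear map $v:(\C^m)^{\otimes(\delta+1)}\to\C^m$ for which
$v(x)=v(x,\ldots,x)$. We use the Hilbert--Schmidt inner product
$\langle v,v'\rangle=\tr\big((v')^*v\big)$ and its norm $\|\cdot\|$. A monomial
$x^\beta\partial/\partial x_j$ has squared norm $\beta!/|\beta|!$, so this is
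the inner product of \cite{BV}. Note that $|v|\leq\|v\|$ and $|\id|=1$.

The tensor $v$ has $m^{\delta+2}$ entries, and their moduli have the same sum
as the moduli of the coefficients of $v$. This sum therefore lies between
$\|v\|$ and $m^{(\delta+2)/2}\|v\|$. Since
$\delta!\leq(\delta+1)!\leq2^\delta\delta!$, a series $\sum v_\delta$ is
Gevrey-$s$ if and only if $\|v_\delta\|\leq ab^\delta(\delta!)^s$ for some
$a,b>0$.

For a matrix $B$ we define the Lie operator on each $\V_\delta$ by
\[
(d_Bv)(x)=Bv(x)-Dv(x)\cdot Bx .
\]

\begin{lemma}\label{lem:tensor}
Let $v\in\V_k$ and let $u,u_0,\ldots,u_k$ be homogeneous vector fields.
\begin{enumerate}
\item[(a)] $|v(x)|\leq\|v\|\,|x|^{k+1}$ and $|Dv(x)|\leq(k+1)\|v\|\,|x|^k$.
\item[(b)] $\|v(u_0,\ldots,u_k)\|\leq\|v\|\,|u_0|\cdots|u_k|$ and
$\|Dv\cdot u\|\leq(k+1)\|v\|\,\|u\|$.
\item[(c)] $d_B^*=d_{B^*}$ and $[d_B,d_{B'}]=d_{[B,B']}$ for all matrices
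$B,B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Dv\cdot u=(k+1)\,v(u,\id,\ldots,\id)$, part (a) follows from
$|v|\leq\|v\|$, and the second half of (b) follows from the first. The tensor
$v\circ(u_0\otimes\cdots\otimes u_k)$ has norm at most
$\|v\|\,|u_0\otimes\cdots\otimes u_k|=\|v\|\,|u_0|\cdots|u_k|$. Symmetrization
is an average of isometries and cannot increase the norm. This proves (b).

On tensors, $d_Bv=Bv-v\widetilde B$, where
$\widetilde B=\sum\id\otimes\cdots\otimes B\otimes\cdots\otimes\id$ has one term
for each of the $k+1$ positions. The map $B\mapsto\widetilde B$ respects
adjoints and commutators, which gives (c).
\end{proof}

By (b), Gevrey classes are invariant under linear changes of coordinates.

\subsection{The normal form procedure}\label{sec:proc}
Let $X=N+R$, with $R$ of order $\geq2$, and put $d=d_N$. We look for
$\Phi=\id+U$ and $G$, with $U$ and $G$ of order $\geq2$, such that
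$X\circ\Phi=D\Phi\cdot(N+G)$. This equation reads
$G-dU=R\circ\Phi-DU\cdot G$. With the convention $U_0=\id$, its part in
$\V_\delta$, for $\delta\geq1$, is
\begin{gather}
G_\delta-dU_\delta=F_\delta,\label{eq:hom}\\
F_\delta=\sum_{k\geq1}\ \sum_{k+i_0+\cdots+i_k=\delta}
R_k(U_{i_0},\ldots,U_{i_k})
-\sum_{i=1}^{\delta-1}DU_i\cdot G_{\delta-i}.\label{eq:F}
\end{gather}
Only $U_i$ and $G_i$ with $i<\delta$ occur in $F_\delta$. As
$\V_\delta=\Ker d^*\oplus\Im d$ is an orthogonal sum, there is a unique
solution with
\[
G_\delta\in\Ker d^*,\qquad U_\delta\perp\Ker d\qquad(\delta\geq1).
\]
By Lemma \ref{lem:tensor}(c) we have $d_{N^*}G_\delta=0$, so
$e^{-tN^*}G_\delta(e^{tN^*}x)$ has zero derivative in $t$. Thus $G$ and all its
truncations commute with $e^{tN^*}$, as a normal form requires.

\begin{lemma}\label{lem:lin}
If $X$ is formally linearizable, then $G=0$.
\end{lemma}

\begin{proof}
In this case $(N+G)\circ\Psi=D\Psi\cdot N$ for some formal diffeomorphism
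$\Psi$. Replacing $\Psi$ by $\Psi\circ D\Psi(0)^{-1}$, we may take it tangent to
the identity. If $G_\delta$ were the first nonzero term of $G$, the part of this
equation in $\V_\delta$ would give
$G_\delta=-d\Psi_\delta\in\Im d\cap\Ker d^*=\{0\}$.
\end{proof}

\section{A lower bound for the small denominators}\label{sec:gap}

\begin{lemma}\label{lem:jordan}
Every nilpotent matrix is similar to a balanced one.
\end{lemma}

\begin{proof}
Orthogonal direct sums preserve \eqref{eq:bal}, so consider one Jordan block,
of size $n\geq1$. As in \cite{BV}, put $a_j=\sqrt{j(n-j)}$ for $0\leq j\leq n$.
After a diagonal change of basis the block is $Ne_j=a_{j-1}e_{j-1}$,
$1\leq j\leq n$. Then
\[
[N,N^*]e_j=(a_j^2-a_{j-1}^2)e_j=(n+1-2j)e_j .
\]
This eigenvalue rises by $2$ from $e_j$ to $e_{j-1}$, which is \eqref{eq:bal}.
\end{proof}

\begin{lemma}\label{lem:gap}
If an operator $d$ is balanced, then $\|du\|\geq\|u\|$ for all
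$u\perp\Ker d$.
\end{lemma}

\begin{proof}
It suffices to show that every nonzero eigenvalue $\lambda$ of the positive
semidefinite operator $d^*d$ is at least $1$. Let $d^*du=\lambda u$ with
$\|u\|=1$. Written out, \eqref{eq:bal} says
\[
2dd^*d-2d=d^*d^2+d^2d^* .
\]
Apply both sides to $u$ and take the inner product with $du$. Since
$\|du\|^2=\lambda$ and
$\langle d^2d^*u,du\rangle=\langle dd^*u,d^*du\rangle=\lambda\|d^*u\|^2$, we get
\begin{equation}\label{eq:sos}
2\lambda(\lambda-1)=\|d^2u\|^2+\lambda\|d^*u\|^2\geq0 .
\end{equation}
Hence $\lambda\geq1$.
\end{proof}

From now on $N$ is balanced. By Lemma \ref{lem:tensor}(c), so is $d=d_N$ on
every $\V_\delta$. The two terms on the left of \eqref{eq:hom} are orthogonal,
so Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:step}
\|G_\delta\|\leq\|F_\delta\|,\qquad
\|U_\delta\|\leq\|dU_\delta\|\leq\|F_\delta\|\qquad(\delta\geq1).
\end{equation}

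\section{Construction of a majorant}\label{sec:maj}

\begin{proposition}\label{prop:main}
Suppose that $\|R_k\|\leq ab^k(k!)^s$ for all $k\geq1$, where $a,b>0$ and
$s\geq0$. Suppose also that $s\geq1$ or that $G=0$. Then, with
$A=(9a+\frac32)b$,
\begin{equation}\label{eq:main}
\sum_{\delta\geq1}\frac{\|F_\delta\|}{A^\delta(\delta!)^s}\leq\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
Call the terms of this series $z_\delta$, and put $z_0=1=|U_0|$. In the first
sum of \eqref{eq:F} we have $k!\,i_0!\cdots i_k!\leq\delta!$. The second sum
vanishes if $G=0$. If $s\geq1$, the factor $i+1$ that comes from the derivative
is absorbed by
\[
i+1\leq\delta\leq\binom{\delta}{i}^{s}\qquad(1\leq i\leq\delta-1).
\]
So if we estimate \eqref{eq:F} by Lemma \ref{lem:tensor}(b) and
\eqref{eq:step}, and divide by $A^\delta(\delta!)^s$, we find in both cases
\[
z_\delta\leq a\sum_{k\geq1}\Big(\frac bA\Big)^k
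\sum_{k+i_0+\cdots+i_k=\delta}z_{i_0}\cdots z_{i_k}
+\sum_{i=1}^{\delta-1}z_iz_{\delta-i}.
\]
Only $z_0,\ldots,z_{\delta-1}$ occur on the right. Assume that
$z_1+\cdots+z_{n-1}\leq\frac12$, which is trivial for $n=1$. Summing over
$1\leq\delta\leq n$ and using $3b/(2A)=1/(6a+1)$, we obtain
\[
z_1+\cdots+z_n\leq
a\sum_{k\geq1}\Big(\frac bA\Big)^k\Big(\frac32\Big)^{k+1}+\Big(\frac12\Big)^2
=\frac14+\frac14 .
\]
The claim follows by induction on $n$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

In both proofs we pass to the coordinates $y=Qx$, write the vector field there
as $X=N+R$, and take $U$ and $G$ from Section \ref{sec:proc}.

\begin{proof}[Proof of Theorem \ref{thm:gevrey}]
If $X$ is formally linearizable, then $G=0$ by Lemma \ref{lem:lin}, and we take
$s=\alpha$. Otherwise we take $s=\max(1,\alpha)$. In both cases Proposition
\ref{prop:main} applies, and \eqref{eq:step} gives
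$\|U_\delta\|,\|G_\delta\|\leq A^\delta(\delta!)^s$. So $\Phi$ and $G$ are
Gevrey-$s$.

The inverse $\Phi^{-1}=\id+W$ satisfies $W=-U\circ(\id+W)$. Thus $W_\delta$ is
the first sum in \eqref{eq:F}, with $-U$ and $W$ in place of $R$ and $U$. The
proof of Proposition \ref{prop:main}, with $W_\delta$ in place of $F_\delta$ and
no second sum, shows that $W$ is Gevrey-$s$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
We have $R_k=Qf_{k+1}(Q^{-1}\,\cdot\,,\ldots,Q^{-1}\,\cdot\,)$. Evaluating on
the $m^{k+1}$ tuples of basis vectors gives $\|R_k\|\leq ab^k$, with
$b=\sqrt m\,|Q^{-1}|/\rho$ and $a=c|Q|b$. So $X$ is analytic for $|y|<1/b$, and
\eqref{eq:main} holds with $s=1$. Since $9\sqrt m\leq5m+4$ for $m\geq1$,
\begin{equation}\label{eq:const}
A|Q|=\frac{9mc\kappa^2}{\rho^2}+\frac{3\sqrt m\,\kappa}{2\rho}<2C .
\end{equation}

For $p\geq2$ put $u=U_1+\cdots+U_{p-1}$, $g=G_1+\cdots+G_{p-1}$ and
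$r=2/(Ap)$. For $1\leq\delta<p$, the inequality of the arithmetic and geometric
means gives $\delta!\leq(p/2)^\delta$, so \eqref{eq:main} implies
$\sum_{\delta=1}^{p-1}\|F_\delta\|r^\delta\leq\frac12$. By \eqref{eq:step},
Lemma \ref{lem:tensor}(a) and $\delta+1\leq\min(p,2^\delta)$,
\[
|u(y)|,\,|g(y)|\leq\frac r2,\quad|Du(y)|\leq\frac p2\quad(|y|\leq r),
\qquad\quad
|Du(y)|\leq\frac12\quad\Big(|y|\leq\frac r2\Big).
\]
Consider the error
\[
E=X\circ(\id+u)-(\id+Du)\cdot(N+g).
\]
For $|y|\leq r$ we have $|y+u(y)|\leq3/(2A)<1/b$, and the second term has norm
at most $p\,(|N|+\frac12)\,r=(2|N|+1)/A$. Hence $E$ is analytic on this ball and
bounded there by a constant $K$ independent of $p$. By \eqref{eq:hom}, $E$ has
no terms of degree $\leq p$. The Schwarz lemma, applied on complex lines through
the origin, gives $|E(y)|\leq K(|y|/r)^{p+1}$.

On the ball $|y|\leq r/2$ we have $|Du|\leq\frac12$, so $\id+u$ is a change of
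coordinates there. It turns $X$ into $N+g+S$, where
\[
S=(\id+Du)^{-1}E,\qquad|S(y)|\leq2K(|y|/r)^{p+1}.
\]
Return to the coordinates $x$, so that $P(x)=Q^{-1}g(Qx)$ and
$T(x)=Q^{-1}S(Qx)$. Take $\varepsilon\leq w/2$ and
$p=\lfloor w/\varepsilon\rfloor$. For $|x|\leq\varepsilon$, inequality
\eqref{eq:const} yields
\[
\frac{|Qx|}{r}\leq\theta:=\frac{A|Q|w}{2}<\frac1e<\frac12 .
\]
As $p+1>w/\varepsilon$, we conclude that
$|T(x)|\leq2K|Q^{-1}|\,\theta^{w/\varepsilon}$. The number $\theta<1/e$ does not
depend on $\varepsilon$, so this bound is
$o(\varepsilon^2e^{-w/\varepsilon})$ as $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G. R. Belitskii, \emph{Invariant normal forms of formal series},
Funct. Anal. Appl. \textbf{13} (1979), 46--47.

\bibitem{BV} P. Bonckaert and F. Verstringe, \emph{Normal forms with
exponentially small remainder and Gevrey normalization for vector fields with a
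nilpotent linear part}, Ann. Inst. Fourier \textbf{62} (2012), 2211--2225;
arXiv:1110.3810.

\bibitem{CS} R. Cushman and J. A. Sanders, \emph{Nilpotent normal forms and
representation theory of $\mathrm{sl}(2,\mathbb R)$}, Contemp. Math.
\textbf{56} (1986), 31--51.

\bibitem{El} C. Elphick, E. Tirapegui, M. E. Brachet, P. Coullet and G. Iooss,
\emph{A simple global characterization for normal forms of singular vector
fields}, Physica D \textbf{29} (1987), 95--127.

\bibitem{IL} G. Iooss and E. Lombardi, \emph{Polynomial normal forms with
exponentially small remainder for analytic vector fields}, J. Differential
Equations \textbf{212} (2005), 1--61.

\bibitem{LS} E. Lombardi and L. Stolovitch, \emph{Normal forms of analytic
perturbations of quasihomogeneous vector fields: rigidity, invariant analytic
sets and exponentially small approximation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{43} (2010), 659--718.

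\bibitem{Oz} N. Ozawa, \emph{Noncommutative real algebraic geometry of
Kazhdan's property (T)}, J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

\bibitem{St} L. Stolovitch, \emph{Smooth Gevrey normal forms of vector fields
near a fixed point}, Ann. Inst. Fourier \textbf{63} (2013), 241--267;
arXiv:1401.1616.

\bibitem{SV} L. Stolovitch and F. Verstringe, \emph{Holomorphic normal form of
nonlinear perturbations of nilpotent vector fields}, arXiv:1606.07242 (2016).

\bibitem{SZ} E. Str\'o\.zyna and H. \.Zo\l adek, \emph{The analytic and formal
normal form for the nilpotent singularity}, J. Differential Equations
\textbf{179} (2002), 479--537.

\bibitem{Ta} F. Takens, \emph{Singularities of vector fields}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 47--100.

\end{thebibliography}
\end{document}
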